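\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{new-claim}{Claim}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\begin{document}
\pagestyle{plain}
\title{Popular matchings with one-sided ties:\\ a dichotomy and mean payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A matching in a bipartite graph is \emph{popular} if it loses no election against another matching, the voters being the vertices. Cseh, Huang, and Kavitha showed that the existence of a popular matching can be decided efficiently if each vertex on one side has all its neighbors in a single tie, and that the problem is $\NP$-complete if that side mixes single ties with strict lists. We identify the property behind this contrast. Call a voter \emph{additive} if its vote is a difference of utilities. If one side is additive, then the problem can be solved in pseudo-polynomial time and lies in $\NP\cap\coNP$. The other side may have arbitrary weights and arbitrary, even cyclic, preferences. For perfect matchings we obtain a complete dichotomy: when indifferent voters are available, \emph{any} two non-additive kinds of voters, one on each side, make the problem $\NP$-complete. We then show that the single-tie model with weighted voters is polynomial-time equivalent to solving mean payoff games. Finally, we answer a question of Cseh, Huang, and Kavitha by proving that the many-to-one version of their model is $\NP$-complete, already for capacities at most two.
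\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(A\cup B,E)$ be a bipartite graph, with \emph{applicants} in $A$ and \emph{posts} in $B$. The \emph{options} of a vertex are its neighbors and the symbol $\emptyset$, which stands for being unmatched. We write $M(v)$ for the option that $v$ receives in a matching~$M$. Each vertex $v$ has a \emph{ballot} $\sigma_v$, a rational function on pairs of options with $\sigma_v(i,j)=-\sigma_v(j,i)$. The number $\sigma_v(i,j)$ is the vote of $v$ for $i$ against~$j$. The margin of a matching $N$ over $M$ is
\[
\Delta(N,M)=\sum_{v\in A\cup B}\sigma_v\bigl(N(v),M(v)\bigr).
\]

\begin{definition}
A matching $M$ is \emph{popular} if $\Delta(N,M)\le 0$ for all matchings~$N$. An \emph{assignment} (perfect matching) $M$ is a \emph{popular assignment} if $\Delta(N,M)\le0$ for all assignments~$N$.
\end{definition}

The popular matching problem and the popular assignment problem ask whether such an $M$ exists. In the second problem the option $\emptyset$ plays no role and is omitted.

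The standard voter has a preference list, possibly with ties, ranks $\emptyset$ last, and has a \emph{weight} $w\ge0$. It votes $w$, $-w$, or $0$ according as $i$ is better than, worse than, or tied with~$j$. Ballots also express partial orders, cyclic preferences, and intensities of preference.

For unit weights and strict lists on both sides, a popular matching always exists~\cite{Gar75}. Ties make the problem $\NP$-complete~\cite{BIM10}. Cseh, Huang, and Kavitha~\cite{CHK17} studied the case in which applicants have strict lists and only posts have ties. They gave an $O(n^2)$ algorithm when the list of every post is a single tie, and proved $\NP$-completeness when each post has a single tie or a strict list. This leaves the general question of which voters make popularity tractable. Our answer is based on the following notion.

\begin{definition}
A ballot $\sigma$ is \emph{additive} if there is a function $u$ on the options such that $\sigma(i,j)=u(i)-u(j)$ for all $i,j$.
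\end{definition}

A ballot is additive if and only if its \emph{curl} $\sigma(i,j)+\sigma(j,k)+\sigma(k,i)$ vanishes on all triples; for the ``if'' part, take $u(i)=\sigma(i,o)$ for a fixed option~$o$. A standard voter of weight $w>0$ has curl $\pm w$ on options from three different ranks, so it is additive exactly when its options occupy at most two ranks. In the popular matching problem, where $\emptyset$ has a rank of its own, this says that its list is a single tie.

Our first result is that one additive side is enough, whatever the other side looks like.

\begin{theorem}
\label{thm:algo}
Suppose that all posts are additive and that applicants have arbitrary ballots. The popular matching problem and the popular assignment problem
\begin{enumerate}[(i)]
\item can be solved in time polynomial in the input size and $K$, if all votes are integers of absolute value at most~$K$;
\item can be solved in polynomial time, if the number of distinct votes is bounded by a constant;
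\item lie in $\NP\cap\coNP$, with no restriction on the votes.
\end{enumerate}
\end{theorem}

It is natural to ask whether the dependence on $K$ can be removed. This turns out to be a well-known question in disguise. \emph{Mean payoff games}~\cite{EM79,ZP96} (defined in Section~\ref{sec:games}) lie in $\NP\cap\coNP$, have pseudo-polynomial algorithms, and are at least as hard as parity games~\cite{Jur98}. The search for a polynomial-time algorithm for them goes back several decades.

\begin{theorem}
\label{thm:mpg}
Let every applicant have a strict list, let the list of every post be a single tie, and let all vertices have positive integer weights, written in binary. The popular matching problem is equivalent to solving mean payoff games under polynomial-time many-one reductions. The same is true of the popular assignment problem.
\end{theorem}

The instances in Theorem~\ref{thm:mpg} are those of~\cite{CHK17} with weights added. They are solvable in polynomial time if all weights are equal~\cite{CHK17}, and for matchings also if the posts have weight zero~\cite{Mes14}.

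Next we show that, for assignments, additivity is the exact boundary. A \emph{type} is a skew-symmetric matrix. A vertex has this type if its edges can be numbered so that the matrix is its ballot. A vertex is \emph{indifferent} if its ballot is zero. Fix sets $\Gamma_A$ and $\Gamma_B$ of types whose entries come from a finite set of rationals. Let $\textsc{Pop}(\Gamma_A,\Gamma_B)$ be the popular assignment problem in which every applicant is indifferent or has a type in $\Gamma_A$, and every post is indifferent or has a type in~$\Gamma_B$.

\begin{theorem}
\label{thm:dichotomy}
If all types in $\Gamma_A$ are additive, or all types in $\Gamma_B$ are additive, then $\textsc{Pop}(\Gamma_A,\Gamma_B)$ can be solved in polynomial time. In every other case it is $\NP$-complete.
\end{theorem}

For instance, take standard voters with weights from any fixed finite set of positive numbers. The popular assignment problem is easy if the lists on one side have at most two ranks. It is hard if both sides allow up to three ranks, however lopsided the weights are.

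Our last result concerns the many-to-one model proposed in~\cite{CHK17}. Applicants have strict lists and unit weights. Post $b$ can take up to $\capac(b)$ applicants, and it casts one vote for the matching that gives it more of them. Extending the single-tie algorithm to this model was posed there as an open problem. If a post casts one vote \emph{per seat}, then it is additive and Theorem~\ref{thm:algo} applies. With one vote per post, an efficient extension would imply $\mathsf{P}=\NP$.

\begin{theorem}
\label{thm:capacity}
The many-to-one popular matching problem with one vote per post is $\NP$-complete, even if every capacity is at most~$2$.
\end{theorem}

With additive posts, popularity is certified by prices on the posts. We find such prices by a descending auction, whose correctness uses only the skew-symmetry of the ballots. The main structural step is a rigidity lemma: the prices of a popular assignment agree with those of any popular \emph{lottery}, up to one constant on each connected component of the lottery's support. Lotteries can be computed by linear programming, and choosing the remaining constants is a mean payoff game. In the hardness proofs we use a lottery in the opposite way, to show that a popular matching avoids all edges between gadgets.

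\medskip
\noindent{\bf Background.\ \ }
G\"ardenfors~\cite{Gar75} introduced popular matchings. The model in which only applicants vote was solved by Abraham et al.~\cite{AIKM07} and extended to weighted applicants by Mestre~\cite{Mes14}; see~\cite{IKMT26} for a recent matroid version. Heeger and Cseh~\cite{HC24} studied weighted voters with strict lists on both sides. Popular lotteries and their linear programming description are due to Kavitha, Mestre, and Nasre~\cite{KMN11}. Skew-symmetric comparisons are classical in decision theory~\cite{Fis82}.

The closest earlier algorithm is that of Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS22}. It finds popular assignments when applicants have unit weights and partial orders and posts do not vote. It also allows an integral penalty for unmatched applicants, which covers the single-tie model of~\cite{CHK17} with ties on the applicants' side. The auction in Section~\ref{sec:algo} follows their method of raising levels, which resembles the auction of Demange, Gale, and Sotomayor~\cite{DGS86}. What is new in that section is that neither equal weights nor transitivity is needed. The four-cycle gadgets in our reductions are modeled on the variable gadget of~\cite{CHK17}. The link between mean payoff games and disjunctions of difference constraints is known~\cite{MSS04}; we know of no earlier link to popularity.

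\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelims} introduces prices and proves the rigidity lemma. Section~\ref{sec:algo} gives the auction. Section~\ref{sec:games} proves Theorem~\ref{thm:algo}(iii) and Theorem~\ref{thm:mpg}. The two $\NP$-hardness results are in Section~\ref{sec:hardness}.

\section{Preliminaries}
\label{sec:prelims}

In a one-to-one instance, the popularity of a given $M$ can be tested by one maximum weight matching computation, since $\Delta(N,M)$ is an affine function of the incidence vector of~$N$. So these problems are in~$\NP$. From here to the end of Section~\ref{sec:games}, all posts are additive.

\paragraph{Normal form.}
Let $u_b$ be the utility function of post~$b$. In the popular matching problem, normalize $u_b(\emptyset)=0$ and give each applicant $a$ a private \emph{last resort} post $\ell(a)$, which represents $\emptyset$ and has $u_{\ell(a)}(a)=0$. In both problems we transfer the votes of the posts to the applicants by setting
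\[
\omega_a(b',b)=\sigma_a(b',b)+u_{b'}(a)-u_b(a).
\]
The function $\omega_a$ is skew-symmetric and has the same curl as~$\sigma_a$. In the popular matching problem we also add $|B|$ \emph{dummy} applicants, adjacent to all posts including last resorts, with $\omega=0$. Every matching extends to an assignment of the new graph, and every assignment arises in this way.

In both cases we are left with a popular assignment problem, with $n$ vertices on each side, in which
\[
\Delta(N,M)=\sum_{a}\omega_a\bigl(N(a),M(a)\bigr).
\]
We may assume that an assignment exists. The applicants that are not dummies are called \emph{real}.

\paragraph{Lotteries and prices.}
A \emph{lottery} $x$ is a convex combination of incidence vectors of assignments. For a vector $q$ of \emph{prices} on the posts, write
\[
q(x_a)=\sum_b x_{ab}\,q_b,\qquad
\omega_a(b,x)=\sum_{b'}x_{ab'}\,\omega_a(b,b'),\qquad
\Delta(N,x)=\sum_a\omega_a(N(a),x).
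\]
The lottery is \emph{popular} if $\Delta(N,x)\le0$ for all assignments~$N$. The next lemma is in essence from~\cite{KMN11}.

\begin{lemma}
\label{lem:prices}
A lottery $x$ is popular if and only if it has a \emph{certificate}, that is, a price vector $q$ with
\begin{equation}
\label{eq:lottery}
\omega_a(b,x)\le q_b-q(x_a)\qquad\text{for every edge }(a,b).
\end{equation}
Equality then holds whenever $x_{ab}>0$. In polynomial time one can compute a popular lottery, with a certificate, whose support contains the support of every popular lottery.
\end{lemma}
\begin{proof}
Summing~\eqref{eq:lottery} over an assignment $N$ gives $\Delta(N,x)\le0$. By skew-symmetry, $\sum_b x_{ab}\,\omega_a(b,x)=0$ for each~$a$. So both sides of~\eqref{eq:lottery} have average zero under $x_a$, which gives the claimed equality.

If $x$ is popular, then the maximum weight of an assignment under the edge weights $\omega_a(b,x)$ is~$0$. By duality there are $y,q$ with
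\begin{equation}
\label{eq:dual}
y_a+q_b\ge\omega_a(b,x)\ \text{ for every edge }(a,b),\qquad \sum_a y_a+\sum_b q_b=0.
\end{equation}
Averaging under $x_a$ gives $y_a+q(x_a)\ge0$. These numbers sum to zero, so $y_a=-q(x_a)$, and~\eqref{eq:lottery} follows.

Popular lotteries exist, as they are the optimal strategies of a symmetric zero-sum game. The conditions~\eqref{eq:dual} are linear in $(x,y,q)$. For each edge $e$, maximize $x_e$ over all lotteries subject to~\eqref{eq:dual}, and take the average of the solutions. \qed
\end{proof}

In particular, an assignment $M$ is popular if and only if there are prices $p$ with
\begin{equation}
\label{eq:cert}
\omega_a(b,M(a))\le p_b-p_{M(a)}\qquad\text{for every edge }(a,b).
\end{equation}
The conditions for the dummies hold automatically if all prices are non-negative and the dummies occupy posts of price zero.

\begin{lemma}[rigidity]
\label{lem:rigid}
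Let $x$ be a popular lottery with certificate $q$, let $M$ be a popular assignment with certificate $p$, and put $d=p-q$. For every applicant $a$:
\begin{enumerate}[(i)]
\item inequality~\eqref{eq:lottery} is tight for the edge $(a,M(a))$;
\item if $x_{ab}>0$, then $d_b=d_{M(a)}$ and $\omega_a(b,M(a))=q_b-q_{M(a)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Average~\eqref{eq:cert} under $x_a$ and then apply~\eqref{eq:lottery}:
\[
p(x_a)-p_{M(a)}\ \ge\ \sum_b x_{ab}\,\omega_a(b,M(a))\ =\ -\omega_a(M(a),x)\ \ge\ q(x_a)-q_{M(a)}.
\]
Both ends sum to zero over all $a$, so every inequality used is tight. This proves~(i). It also shows that $\omega_a(b,M(a))=p_b-p_{M(a)}$ when $x_{ab}>0$, and that $d(x_a)=d_{M(a)}$. Since $x$ is doubly stochastic,
\[
\sum_{a,b}x_{ab}\,(d_b-d_{M(a)})^2=\sum_b d_b^2-2\sum_a d_{M(a)}\,d(x_a)+\sum_a d_{M(a)}^2=0,
\]
and (ii) follows. \qed
\end{proof}

\paragraph{Even posts.}
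We need one fact from the Dulmage--Mendelsohn decomposition~\cite{DM58}. Let $\mu$ be a maximum matching in a bipartite graph. A post is \emph{even} if it can be reached from an unmatched post by a $\mu$-alternating path, possibly of length zero. Every neighbor of an even post is matched by $\mu$ to an even post.

\section{Finding popular matchings when one side is additive}
\label{sec:algo}

Applicant $a$ \emph{demands} a neighbor $b$ at prices $p$ if $\omega_a(b',b)\le p_{b'}-p_b$ for all neighbors $b'$ of~$a$. Let $G_p$ be the graph of demanded edges. Let $\Lambda$ be a finite set of non-positive numbers that contains $0$ and every negative sum of at most $n-1$ values of the functions~$\omega_a$. The algorithm starts with $p=0$ and repeats the following steps.

\begin{enumerate}
\item Compute a maximum matching $\mu$ in~$G_p$. If $\mu$ is perfect, return it.
\item If some even post of $G_p$ has price $\min\Lambda$, report that there is no popular assignment.
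\item Lower the price of every even post to the next smaller element of~$\Lambda$.
\end{enumerate}

\subsubsection*{Some examples.}
Take three applicants of weight~$1$, each with the list $b_1\succ b_2\succ b_3$, and let $\Lambda=\{0,-1,-2\}$. The prices run through
\[
(0,0,0),\quad(0,-1,-1),\quad(0,-1,-2),\quad(-1,-1,-2),\quad(-1,-2,-2).
\]
Now $b_3$ is even and has the minimum price, so the algorithm correctly reports that no popular assignment exists.

Unequal weights bring a new feature. An applicant of weight $5$ with the same list demands \emph{nothing} at the prices $(0,-3,-6)$. The proof below does not need demands to be non-empty.

\subsection{Proof of Theorem~\ref{thm:algo}(i) and (ii)}

By~\eqref{eq:cert}, a perfect matching in $G_p$ is popular. It remains to justify step~2.

\begin{lemma}
\label{lem:lambda}
Every popular assignment $M^*$ has a certificate $p^*$ with all values in~$\Lambda$.
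\end{lemma}
\begin{proof}
For each edge $(a,b)$ draw an arc from $M^*(a)$ to $b$ of length $\omega_a(M^*(a),b)$. Condition~\eqref{eq:cert} says that the price of the tail of each arc is at most its length plus the price of its head. A certificate exists, so no cycle is negative. Let $p^*_b$ be the minimum length of a path starting at $b$, the empty path included. \qed
\end{proof}

\begin{lemma}
\label{lem:invariant}
Let $M^*$ be a popular assignment with certificate $p^*$, and let $p\ge p^*$. Then $p_b>p^*_b$ for every even post $b$ of~$G_p$.
\end{lemma}
\begin{proof}
Let $R$ be the set of even posts with $p_b=p^*_b$, and let $Q=M^*(R)$. Take $b\in R$ and $a=M^*(b)$. For every neighbor $b'$ of $a$ we have
\[
p_{b'}-p_b\ \ge\ p^*_{b'}-p^*_b\ \ge\ \omega_a(b',b),
\]
so $a$ demands~$b$. If $a$ also demands $b'$, then $p_b-p_{b'}\ge\omega_a(b,b')=-\omega_a(b',b)$. Both inequalities above are then tight, and so $p_{b'}=p^*_{b'}$.

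Thus each applicant in $Q$ has an even neighbor in $G_p$, and all its even neighbors lie in~$R$. Hence $\mu$ matches $Q$ into $R$. Since $|Q|=|R|$, it matches $Q$ onto~$R$.

Suppose that $R\ne\emptyset$, and take a shortest alternating path from an unmatched post to a post $b\in R$. The post $b$ is matched by $\mu$ to some $a\in Q$, so the path ends with $b',a,b$ for an even post~$b'$. Then $b'\in R$, and $b'$ has a shorter path. This is a contradiction. \qed
\end{proof}

Suppose that a popular assignment exists, and take $p^*$ from Lemma~\ref{lem:lambda}. Initially $p\ge p^*$. By Lemma~\ref{lem:invariant}, step~2 never applies and step~3 preserves $p\ge p^*$. So the algorithm is correct.

Each iteration that does not stop lowers at least one price, so there are at most $n|\Lambda|$ iterations. We can choose each $u_b$ so that its values are votes of $b$, and then each value of $\omega_a$ is a sum of three votes or their negatives. In case~(i), take $\Lambda=\{-3nK,\dots,0\}$. If there are $r$ distinct votes, take the non-positive integer combinations of them with coefficients of absolute value at most $3n$. Then $|\Lambda|\le(6n+1)^r$, which gives~(ii).

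\section{Popular matchings and mean payoff games}
\label{sec:games}

A \emph{game} is a digraph with integer arc weights, in which every vertex has an outgoing arc and belongs to one of two players, Max and Min. A \emph{strategy} of a player keeps one outgoing arc at each vertex of that player and deletes the others. The mean payoff problem is the following: given a game and a vertex $z$, has Max a strategy that leaves no negative cycle reachable from~$z$?

Ehrenfeucht and Mycielski~\cite{EM79} proved that the answer is yes exactly when Max can secure a non-negative long-run average weight in the play from $z$, and that otherwise Min has a strategy that leaves only negative cycles reachable from~$z$.

Call a strategy of Max \emph{safe} if it leaves no negative cycle at all. The existence of a safe strategy is a mean payoff problem: add a start vertex of Min with an arc to every other vertex.

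\subsection{From popular matchings to games}

Compute a popular lottery $x$ of maximal support and a certificate $q$, as in Lemma~\ref{lem:prices}. By a \emph{component} we mean a connected component of the support of~$x$. Let $C(b)$ be the component containing post~$b$. Define
\[
E^*=\bigl\{(a,b):\ x_{ab}>0,\ \text{ and }\ \omega_a(b',b)=q_{b'}-q_b\ \text{ whenever }x_{ab'}>0\bigr\}.
\]
For $(a,b)\in E^*$ and a neighbor $b'$ of $a$ in the whole graph, the \emph{arc $(a,b,b')$} leads from $C(b)$ to $C(b')$ and has weight
\[
c(a,b,b')=q_{b'}-q_b-\omega_a(b',b).
\]
These weights have polynomial bit length, and we clear denominators when we use them in a game. For an assignment $M\subseteq E^*$, let $D_M$ be the digraph on the components that consists of all arcs $(a,M(a),b')$.

\begin{lemma}
\label{lem:game}
An assignment $M$ is popular if and only if $M\subseteq E^*$ and $D_M$ has no negative cycle.
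\end{lemma}
\begin{proof}
Let $M$ be popular with certificate~$p$. Then $M$ is a popular lottery, so it lies in the support of~$x$. By Lemma~\ref{lem:rigid}(ii), $M\subseteq E^*$ and $d=p-q$ is constant on the posts of each component. In terms of $d$, condition~\eqref{eq:cert} reads
\[
d_{C(b)}\le c(a,b,b')+d_{C(b')}\qquad\text{for every arc }(a,b,b')\text{ of }D_M.
\]
Hence no cycle is negative. Conversely, if no cycle is negative, then these inequalities have a solution $d$, and $q+d$ is a certificate for~$M$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:algo}(iii).}
We give a short witness for the absence of a popular assignment. The verifier computes $x$, $q$, and $E^*$ itself. If $E^*$ contains no assignment, nothing more is needed.

Otherwise, consider the following game, which may be exponentially large. At a component $C$, Max moves with weight $0$ to a perfect matching of $C$ inside~$E^*$. From there Min takes any arc $(a,b,b')$ such that $(a,b)$ belongs to that matching. By Lemma~\ref{lem:game}, Max has no safe strategy. So Min has a strategy under which all cycles reachable from some component are negative. Let $S$ be the set of reachable components, and let $R$ be the set of arcs $(a,b,b')$ that Min uses at reachable vertices. Then:
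\begin{enumerate}[(a)]
\item $S\ne\emptyset$, and all arcs of $R$ have both ends in~$S$;
\item for each $C\in S$, every perfect matching of $C$ inside $E^*$ contains an edge $(a,b)$ such that some $(a,b,b')$ is in~$R$;
\item all cycles formed by $R$ are negative.
\end{enumerate}
Property~(c) holds because Max can steer the play through any arc of $R$ from its tail.

The pair $(S,R)$ has polynomial size. Property~(b) is checked by deleting the edges in question and testing for a perfect matching, and (c) by computing a maximum mean cycle. If (a)--(c) hold and $M\subseteq E^*$ is an assignment, then $D_M$ contains an arc of $R$ out of each member of~$S$. So $D_M$ has a negative cycle, and $M$ is not popular. \qed

\medskip

For strict lists, the choices of Max split into independent parts of polynomial size.

\begin{lemma}
\label{lem:to-mpg}
If all real applicants have strict lists and positive weights, then the popular matching and popular assignment problems reduce in polynomial time to the mean payoff problem.
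\end{lemma}
\begin{proof}
Each real applicant $a$ has at most two edges in~$E^*$. Indeed, if $(a,b_1),(a,b_2),(a,b_3)\in E^*$, then $\omega_a(b_i,b_j)=q_{b_i}-q_{b_j}$ for all $i,j$. The curl on this triple would be zero, which is impossible for a strict list.

By symmetry and the maximality of the support, all dummies have the same set $B_0$ of neighbors in the support of~$x$. If there are no dummies, put $B_0=\emptyset$. By the equality in Lemma~\ref{lem:prices}, $q$ takes a single value $q_0$ on $B_0$, so all edges between dummies and $B_0$ are in~$E^*$. The arcs that the dummies contribute to $D_M$ do not depend on~$M$. They lead from the component of $B_0$ to each $C(b')$ and have weight $q_{b'}-q_0$.

Delete the dummies from the graph with edge set $E^*$. Call a connected component of what remains a \emph{block} if it contains an applicant. A \emph{state} of a block is a matching in it that covers all its applicants and all its posts outside~$B_0$. If some block has no state, or some post outside $B_0$ lies in no block, then $E^*$ contains no assignment and the answer is no. Otherwise the assignments in $E^*$ are obtained by choosing a state for every block and giving the remaining posts to the dummies.

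Consider a block with $\alpha$ applicants and $\beta$ posts. It has a state, so $\beta\ge\alpha$. It is connected and has at most $2\alpha$ edges, so $\beta\le\alpha+1$. If $\beta=\alpha+1$, it is a tree, and a state is determined by the uncovered post. If $\beta=\alpha$, it has at most one cycle and hence at most two states. So all states can be listed in polynomial time.

Now build a game whose vertices are the components, the blocks, and the states. Blocks belong to Max, and the other vertices belong to Min. Each component has arcs of weight $0$ to its blocks, and each block has arcs of weight $0$ to its states. A state has an arc of weight $c(a,b,b')$ to $C(b')$ for each of its edges $(a,b)$ and each neighbor $b'$ of~$a$. Add the fixed arcs of the dummies. A strategy of Max describes an assignment $M\subseteq E^*$, and it is safe exactly when $D_M$ has no negative cycle. The result follows from Lemma~\ref{lem:game}. \qed
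\end{proof}

\subsection{From games to popular matchings}

Call a game \emph{reduced} if it has the following form. Every arc joins vertices of different players. Every vertex $v$ of Max has two outgoing arcs, both of weight $0$, to vertices $v_1$ and $v_2$, which may coincide. All arcs leaving a vertex $u$ of Min have the same weight $c_u\ne0$.

\begin{lemma}
\label{lem:reduced}
The mean payoff problem reduces in polynomial time to deciding whether a reduced game has a safe strategy.
\end{lemma}
\begin{proof}
Subdivide arcs so that every cycle contains a vertex of Max. Give each vertex of Max a new arc to the start vertex $z$, of weight $-H$, where $H$ exceeds the sum of all absolute weights.

Suppose that Max has a strategy in the old game with no negative cycle reachable from~$z$. Keep it on the set $R$ of vertices reachable from $z$, and use the new arcs outside~$R$. Every remaining cycle lies in $R$, so this strategy is safe. Conversely, a safe strategy uses no new arc at a vertex reachable from $z$, since such an arc would close a negative cycle. So it answers the original question positively.

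Next, replace vertices of Max of out-degree above two by binary trees, with weight $0$ on the inner arcs. Subdivide arcs so that the players alternate and each non-zero weight is on the only arc leaving a vertex of Min. Duplicate the outgoing arc at each vertex of Max that has only one. Finally, replace each $c_u$ by $hc_u+1$, where $h\ge2$ exceeds the number of vertices. The new weights are non-zero, and a simple cycle is negative exactly when it was negative before. \qed
\end{proof}

\paragraph{Constructing a popular matching instance from a reduced game.}
Let the game have $\nu\ge2$ vertices. Put $W=\max_u|c_u|$, $L=(\nu+3)W$, and $T=2L$. Note that $L>2(W+1)$ and $L\ge\nu W$.
\begin{itemize}
\item For each vertex $v$ of Max there are posts $f_v,s_v$ and applicants $a_v^1,a_v^2$ of weight~$L$. The list of $a_v^i$ is $f_v\succ s_v\succ v_i$.
\item For each vertex $u$ of Min there is a post $u$ and an applicant $a_u$ of weight $|c_u|$. Its list consists of the posts $s_v$ for the successors $v$ of $u$, in any order, and the post~$u$. The post $u$ is first if $c_u>0$ and last if $c_u<0$.
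\item Every post has weight $T$ and a single tie as its list.
\end{itemize}
The votes of the posts cancel between any two posts other than last resorts. In particular, $\omega_{a_u}(s_v,u)=-c_u$. The value of $\omega_a$ for $\ell(a)$ against any other post is $-w_a-T$, where $w_a$ is the weight of~$a$.

Call a matching \emph{regular} if it matches each $a_u$ to $u$ and each pair $a_v^1,a_v^2$ to $f_v,s_v$ in some order. Regular matchings correspond to strategies of Max: the strategy moves from $v$ to $v_i$ when $a_v^i$ holds~$f_v$.

\begin{new-claim}
\label{cl:regular}
Every popular matching is regular.
\end{new-claim}
\begin{proof}
Let $x$ be the uniform lottery over regular matchings, with the dummies on the last resorts. Put $q_{s_v}=W+1$ and $q_{f_v}=W+1+L$, and give all other posts price~$0$. We check~\eqref{eq:lottery}.

For $a=a_u$ we have $q(x_a)=0$. The edge to $u$ is tight. The edge to $s_v$ is strict, since $-c_u<W+1$, and so is the edge to $\ell(a)$.

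For $a=a_v^i$ we have $q(x_a)=W+1+L/2$. Here $\omega_a(f_v,x)=L/2$ and $\omega_a(s_v,x)=-L/2$, so these two edges are tight. For $b\in\{v_i,\ell(a)\}$ we have $\omega_a(b,x)\le-L<-q(x_a)$, so these edges are strict.

Thus $q$ is a certificate for~$x$. By Lemma~\ref{lem:rigid}(i), a popular matching uses only tight edges. \qed
\end{proof}

\begin{new-claim}
\label{cl:safe}
A regular matching is popular if and only if its strategy is safe.
\end{new-claim}
\begin{proof}
Let $p$ be a certificate, and let $a_v^i$ hold~$f_v$. Condition~\eqref{eq:cert} for the holder of $s_v$ gives $p_{f_v}\ge p_{s_v}+L$. For $a_v^i$ it gives $p_{v_i}\ge p_{f_v}-L$, and for $a_u$ it gives $p_{s_v}\ge p_u-c_u$. Hence
\begin{equation}
\label{eq:potential}
p_{s_v}\le p_{v_i}\ \text{ for each chosen arc }(v,v_i),\qquad
p_u\le c_u+p_{s_v}\ \text{ for each arc }(u,v)\text{ of Min}.
\end{equation}
Summing along a cycle shows that the strategy is safe.

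Conversely, let the strategy be safe. Let $\pi(y)\in[-\nu W,0]$ be the minimum weight of a path from $y$ under this strategy, the empty path included. Set
\[
p_u=\pi(u)+\nu W,\qquad p_{s_v}=\pi(v)+\nu W,\qquad p_{f_v}=p_{s_v}+L,
\]
and give the last resorts price~$0$. Then~\eqref{eq:potential} holds. This gives~\eqref{eq:cert} for the edges $(a_u,s_v)$ and for the edge from the holder of $f_v$ to its third choice. The edges from $a_v^1,a_v^2$ to $f_v,s_v$ are tight. The edge from the holder of $s_v$ to its third choice $v_j$ requires $p_{v_j}-p_{s_v}\ge-L$, which holds since both prices are in $[0,\nu W]$. The edges to last resorts are satisfied because no price exceeds~$T$. So $p$ is a certificate. \qed
\end{proof}

Both claims hold for popular assignments as well, by the same proofs without last resorts and dummies. Together with Lemmas~\ref{lem:to-mpg} and~\ref{lem:reduced}, they prove Theorem~\ref{thm:mpg}.

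\section{The $\NP$-hardness results}
\label{sec:hardness}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

The polynomial cases follow from Theorem~\ref{thm:algo}(ii), after exchanging the two sides if necessary. Now let $\sigma\in\Gamma_A$ and $\tau\in\Gamma_B$ be non-additive. Each has a triple with non-zero curl, and exchanging two options reverses the sign of the curl. So we can number the options to have
\[
\kappa=\sigma(1,2)+\sigma(2,3)+\sigma(3,1)>0,\qquad
\kappa'=\tau(1,2)+\tau(2,3)+\tau(3,1)>0.
\]
We may disable any option of a vertex. To do so, let the corresponding edge lead to a new indifferent vertex that has a new indifferent neighbor of degree one. No assignment uses such an edge. Below, all options that are not mentioned are disabled, and all vertices without a stated type are indifferent.

\paragraph{Constructing an instance from a \textsc{3-sat} formula.}
There are four kinds of gadgets.
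\begin{itemize}
\item A \emph{clause gadget} has posts $f,s_1,s_2,s_3$, applicants $a_1,a_2,a_3$ of type $\sigma$, and an applicant $z$ adjacent to $s_1,s_2,s_3$. Option~1 of $a_i$ is $f$, and option~2 is~$s_i$. The gadget has three perfect matchings. If $a_i$ holds $f$, the clause \emph{selects} its $i$-th literal.
\item A \emph{variable gadget} has applicants $g,h$ and two posts of type $\tau$, one for each literal of the variable. Both posts have $g$ as option~1 and $h$ as option~2. The gadget has two perfect matchings. The literal whose post holds $g$ is \emph{false}.
\item Each literal has a \emph{relay}, which is an applicant and a post joined by an edge.
\item There is one \emph{return path} $r_1,e_1,r_2,e_2,\dots,r_m,e_m$, where the $r_j$ are posts and the $e_j$ are applicants. The edges $(e_j,r_j)$ are \emph{idle}, and the edges $(e_j,r_{j+1})$ are \emph{active}.
\end{itemize}
The gadgets are joined by four layers of \emph{cross edges}:
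\begin{enumerate}
\item $e_m$ is adjacent to the post $f$ of every clause gadget;
\item option~3 of $a_i$ is the relay post of the $i$-th literal of the clause;
\item option~3 of the post of a literal is the relay applicant of that literal;
\item the applicant $g$ of every variable gadget is adjacent to~$r_1$.
\end{enumerate}
Put
\[
\gamma=\sigma(3,2)-\sigma(1,2),\qquad \gamma'=\tau(3,2)-\tau(1,2),\qquad
\theta=-\gamma-\gamma'-\max(\kappa,\kappa').
\]
The number $\theta$ is a sum of entries of $\sigma$ and~$\tau$. An inner vertex of the return path can be given type $\sigma$ (if it is an applicant) or $\tau$ (if it is a post), with all but two options disabled. Its vote for its active edge against its idle edge is then any entry that we choose. So with a constant $m$ we can make these votes add up to~$\theta$.

Call an assignment \emph{regular} if it has no cross edge. It then uses the idle edges, defines a truth assignment, and selects one literal in each clause. These choices are arbitrary and independent.

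Each gadget has equally many applicants and posts. Hence any assignment uses the same number of cross edges from each of the four layers. This number is at most one, as all edges of the last layer meet in~$r_1$. So an assignment that is not regular uses the active edges and passes through one clause, the relay of one of its literals, and the variable gadget of that literal. We call this occurrence of the literal its \emph{route}.

\begin{new-claim}
\label{cl:margin}
Let $x$ be a probability distribution on regular assignments, and let $\Delta(N,x)$ be the expected margin of $N$ over it. If $N$ is regular, then $\Delta(N,x)=0$. Otherwise
\[
\Delta(N,x)=\kappa\lambda+\kappa'\lambda'-\max(\kappa,\kappa'),
\]
where $\lambda$ is the probability that the route of $N$ is selected by its clause, and $\lambda'$ is the probability that its literal is false.
\end{new-claim}
\begin{proof}
In a clause gadget, let $\lambda_j$ be the probability that $a_j$ holds~$f$. The expected vote of $a_j$ is $\sigma(1,2)(1-\lambda_j)$ for option~1 and $-\sigma(1,2)\lambda_j$ for option~2. Since $\sum_j\lambda_j=1$, each perfect matching of the gadget receives a total of~$0$. If $N$ passes through the gadget and leaves it at $a_i$, then $f$ is taken by $e_m$ and the other two applicants $a_j$ have option~2. The total is
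\[
\sigma(3,1)\lambda_i+\sigma(3,2)(1-\lambda_i)-\sigma(1,2)(1-\lambda_i)=\gamma+\kappa\lambda_i.
\]
In the same way, a variable gadget contributes $0$ if $N$ does not pass through it. If $N$ does, then $g$ is matched to $r_1$, one post has option~3, and the other has option~2. The total is $\gamma'+\kappa'\lambda'$. Finally, the return path contributes $0$ when idle and $\theta$ when active. \qed
\end{proof}

First let $x$ be uniform. Then $\lambda=1/3$ and $\lambda'=1/2$, so $\Delta(N,x)<0$ for every $N$ that is not regular. Such an $N$ loses to some regular assignment and is not popular.

Next let $x$ be a single regular assignment~$M$. Then $\lambda,\lambda'\in\{0,1\}$, and $\Delta(N,M)>0$ exactly when $\lambda=\lambda'=1$. Every occurrence of a literal is the route of some~$N$. So $M$ is popular if and only if no clause selects a false literal. Thus a popular assignment exists if and only if the formula is satisfiable, which proves Theorem~\ref{thm:dichotomy}.

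\subsection{Proof of Theorem~\ref{thm:capacity}}

Here $\Delta$ denotes the margin when each post $b$ votes the sign of $|N(b)|-|M(b)|$. Let $\Delta^+$ be the \emph{per-seat} margin, in which $b$ votes this difference itself. After each post is split into its seats, with applicants indifferent among them, $\Delta^+$ is the margin of an instance with additive posts.

Given $M$ and $N$, draw an arc from $M(a)$ to $N(a)$ for every applicant $a$ that moves, using $\ell(a)$ for being unmatched. Decompose the arcs into cycles and paths, where each path leads from a post that loses applicants to one that gains applicants (last resorts included). Applying any subset of these pieces to $M$ gives a matching. For a single piece $\Delta$ and $\Delta^+$ agree, and $\Delta^+$ is additive over the pieces. Therefore \emph{a popular matching is also popular in the per-seat election}.

\paragraph{Membership in $\NP$.}
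Group the paths by their first vertex, and let each cycle be a group of its own. Let $N_i$ be the result of applying the $i$-th group to~$M$. A post that loses applicants votes $-1$ for exactly one $N_i$ and $0$ for the others. A post that gains votes $+1$ for at least one $N_i$ and never votes $-1$. Hence $\sum_i\Delta(N_i,M)\ge\Delta(N,M)$.

So it suffices to test $M$ against matchings in which at most one post loses applicants. Once this post (or its absence) is fixed, the best challenger is found by a minimum cost flow computation: every other post $b$ has the lower bound $|M(b)|$ and earns $1$ for its first additional applicant.

\paragraph{Constructing an instance from a monotone formula.}
We reduce from \textsc{monotone 3-sat}, which is $\NP$-complete~\cite{Gol78}. Each clause has three positive literals or three negative literals, with repetitions allowed. Its \emph{sign} is $1$ in the first case and $0$ in the second.

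A \emph{switch} with outputs $o_1,o_2$ consists of two new posts $f,s$ and two applicants with the lists $f\succ s\succ o_1$ and $f\succ s\succ o_2$. The instance has the following parts. All capacities are $1$ unless stated otherwise.
\begin{itemize}
\item There are two posts $z_0,z_1$. For $j\in\{0,1\}$ there is a \emph{constant switch} with outputs $z_j,z_j$.
\item Each variable $X$ has a switch with outputs $z_0,z_1$. Let $s_X$ be its post~$s$.
\item A clause $C$ on the variables $X,Y,Z$ has an \emph{inner} switch with outputs $s_Y,s_Z$, and an \emph{outer} switch whose outputs are $s_X$ and the post $s$ of the inner switch.
\item A clause $C$ of sign $j$ also has a post $b_C$ of capacity~$2$ and two applicants $e_C,e'_C$. The first choice of $e_C$ is the post $f$ of the outer switch, and that of $e'_C$ is the post $f$ of the constant switch for~$z_j$. Both have $b_C$ as their second and last choice.
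\end{itemize}

Call a matching \emph{regular} if the applicants of each switch occupy its two posts and $e_C,e'_C$ occupy $b_C$ for every~$C$. In a regular matching, each switch \emph{points} to the output of the applicant that holds its post~$f$. A variable has value $j$ if its switch points to~$z_j$. Following the pointers from the outer switch of $C$, we reach one of the variables of $C$ and then $z_0$ or~$z_1$. We call $C$ \emph{good} if we end at $z_j$, where $j$ is the sign of~$C$. The formula is satisfiable if and only if there is a regular matching in which all clauses are good.

Give price $1$ to the post $f$ of each switch and price $0$ to all other posts. In the per-seat election, the slack in~\eqref{eq:cert} of a move away from a regular matching is as follows.
\begin{center}
\begin{tabular}{l|ccccc}
applicant\ \ & \ to $f$\ \ & \ to $s$\ \ & \ to its output\ \ & \ to $\emptyset$\ \ \\ \hline
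holder of $f$ & -- & $0$ & $0$ & $1$\\
holder of $s$ & $0$ & -- & $1$ & $2$\\
$e_C$ or $e'_C$ & $0$ & -- & -- & $2$
\end{tabular}
\end{center}
So these prices are a per-seat certificate for every regular matching.

\begin{new-claim}
Every popular matching $M$ is regular.
\end{new-claim}
\begin{proof}
The matching $M$ is popular in the per-seat election. Apply Lemma~\ref{lem:rigid}(ii) to the uniform lottery over regular matchings and the prices above. It shows that an applicant $a$ of a switch satisfies $\omega_a(s,M(a))=0$ if $M(a)$ has price~$0$. This rules out its output and its last resort, so the applicants of each switch occupy its posts. The same argument, with a seat of $b_C$ in place of $s$, shows that $e_C$ and $e'_C$ are matched. All posts $f$ are taken, so both are matched to~$b_C$. \qed
\end{proof}

\begin{new-claim}
A regular matching $M$ is popular if and only if all clauses are good.
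\end{new-claim}
\begin{proof}
Suppose that $C$ is not good. Move $e_C$ and $e'_C$ to their first choices, and let the displaced applicants follow the pointers: a displaced holder of $s$ moves to $f$, and a displaced holder of $f$ moves to its output. The two sequences of moves use different switches, and one ends at $z_0$ and the other at~$z_1$. In each sequence the votes of the applicants alternate and sum to~$0$. The posts $z_0,z_1$ vote $+1$ each and $b_C$ votes $-1$. So $M$ is not popular.

Now suppose that all clauses are good, and let $N$ be any matching. Let $k$ be the number of posts $b_C$ that are empty in~$N$. Then $\Delta(N,M)=\Delta^+(N,M)+k$. All posts of positive price are occupied in $M$, so $\Delta^+(N,M)$ is at most the negative of the total slack of the moves. It suffices to show that this slack is at least~$k$.

Let $b_C$ be empty in $N$, and let $C$ have sign~$j$. Starting from each of $e_C$ and $e'_C$, trace the sequence of applicants that displace one another. These $2k$ sequences are disjoint, since every post that an applicant can move into has capacity~$1$.

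Consider a sequence with no slack. If it enters a switch at $s$, then the holder of $s$ moves to $f$, and the holder of $f$ must move to its output. If it enters at $f$, then the holder of $f$ again moves to its output. Indeed, a move to $s$ would displace the holder of $s$, whose only move without slack is to the post $f$, which is taken. So the sequence follows the pointers, and it ends at $z_j$ because $C$ is good. Only one of the two sequences from $b_C$ can end there, and the other has slack at least~$1$. The total slack is therefore at least $k$, and $\Delta(N,M)\le0$. \qed
\end{proof}

The last two claims complete the proof of Theorem~\ref{thm:capacity}.

\subsubsection*{Conclusions and open problems.}
One additive side makes popularity tractable for arbitrary voters on the other side, up to a dependence on the size of the votes. For strict lists, removing this dependence is exactly as hard as solving mean payoff games in polynomial time.

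Two questions remain. First, when weighted applicants have ties, Max has to choose perfect matchings in the game of Section~\ref{sec:games}. We showed that this problem is in $\NP\cap\coNP$ and at least as hard as mean payoff games, but we have no reduction in the other direction. Second, the hardness half of Theorem~\ref{thm:dichotomy} is for assignments, with indifferent voters allowed on both sides. Without indifferent voters there are other tractable cases, such as strict lists with unit weights~\cite{Gar75,Kav14}. A full classification without them, or for matchings that need not be perfect, is open.

\begin{thebibliography}{99}

\bibitem{AIKM07}
D.J. Abraham, R.W. Irving, T.~Kavitha, and K.~Mehlhorn.
\newblock Popular matchings.
\newblock {\em SIAM Journal on Computing}, 37(4):1030--1045, 2007.

\bibitem{BIM10}
P.~Bir\'o, R.W. Irving, and D.F. Manlove.
\newblock Popular matchings in the marriage and roommates problems.
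\newblock In {\em Proceedings of CIAC}, pages 97--108, 2010.

\bibitem{CHK17}
\'A.~Cseh, C.-C. Huang, and T.~Kavitha.
\newblock Popular matchings with two-sided preferences and one-sided ties.
\newblock {\em SIAM Journal on Discrete Mathematics}, 31(4), 2017. arXiv:1603.07168.

\bibitem{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
\newblock Multi-item auctions.
\newblock {\em Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem{DM58}
A.~Dulmage and N.~Mendelsohn.
\newblock Coverings of bipartite graphs.
\newblock {\em Canadian Journal of Mathematics}, 10:517--534, 1958.

\bibitem{EM79}
A.~Ehrenfeucht and J.~Mycielski.
\newblock Positional strategies for mean payoff games.
\newblock {\em International Journal of Game Theory}, 8(2):109--113, 1979.

\bibitem{Fis82}
P.C. Fishburn.
\newblock Nontransitive measurable utility.
\newblock {\em Journal of Mathematical Psychology}, 26(1):31--67, 1982.

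\bibitem{Gar75}
P.~G\"ardenfors.
\newblock Match making: assignments based on bilateral preferences.
\newblock {\em Behavioral Science}, 20(3):166--173, 1975.

\bibitem{Gol78}
E.M. Gold.
\newblock Complexity of automaton identification from given data.
\newblock {\em Information and Control}, 37(3):302--320, 1978.

\bibitem{HC24}
K.~Heeger and \'A.~Cseh.
\newblock Popular matchings with weighted voters.
\newblock {\em Games and Economic Behavior}, 144, 2024.

\bibitem{IKMT26}
Y.~Iwamasa, Y.~Kobayashi, R.~Mahara, and K.~Takazawa.
\newblock A matroid generalization of weighted popular matching: characterization and algorithm.
\newblock arXiv:2610.17744, 2026.

\bibitem{Jur98}
M.~Jurdzi\'nski.
\newblock Deciding the winner in parity games is in UP $\cap$ co-UP.
\newblock {\em Information Processing Letters}, 68(3):119--124, 1998.

\bibitem{Kav14}
T.~Kavitha.
\newblock A size-popularity tradeoff in the stable marriage problem.
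\newblock {\em SIAM Journal on Computing}, 43(1):52--71, 2014.

\bibitem{KKMSS22}
T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter, and U.~Schmidt-Kraepelin.
\newblock The popular assignment problem: when cardinality is more important than popularity.
\newblock In {\em Proceedings of SODA}, 2022. Full version: arXiv:2110.10984.

\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
\newblock Popular mixed matchings.
\newblock {\em Theoretical Computer Science}, 412(24):2679--2690, 2011.

\bibitem{Mes14}
J.~Mestre.
\newblock Weighted popular matchings.
\newblock {\em ACM Transactions on Algorithms}, 10(1), 2014.

\bibitem{MSS04}
R.H. M\"ohring, M.~Skutella, and F.~Stork.
\newblock Scheduling with AND/OR precedence constraints.
\newblock {\em SIAM Journal on Computing}, 33(2):393--415, 2004.

\bibitem{ZP96}
U.~Zwick and M.~Paterson.
\newblock The complexity of mean payoff games on graphs.
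\newblock {\em Theoretical Computer Science}, 158:343--359, 1996.

\end{thebibliography}

\end{document}
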